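\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{Veridical Perceptions in Dynamic Games:\\ Monotonicity, Robustness and Unique Selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piermont and Zuazo-Garin (2021) show that, if the set of payoff states is commonly known and types are finite, any extensive form rationalizable outcome becomes the only one after a small perturbation of players' perceptions. I find the exact domain of this structure theorem and prove a converse. Call perceptions \emph{veridical} if no player wrongly rules out a payoff state, at any order. In every finite game with perfect recall, at every veridical model and for arbitrary types, each extensive form rationalizable outcome is the unique one on open sets arbitrarily close to the model. For every non-veridical profile of perceptions there is instead a two-stage game in which no outcome can be selected. On veridical models, extensive form rationalizable outcomes are also upper hemicontinuous. They are therefore generically unique there, and are the strongest robust predictions. Under non-veridical perturbations the converse holds for generic finite payoff structures and fails in general.
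\end{abstract}

\section{Introduction}

In the first days of October 1973, Israeli military intelligence watched the Egyptian army assemble along the Suez Canal and judged war to be improbable. Its analysts were convinced that Egypt would not fight until it could neutralize the Israeli air force, and they read the deployment as an exercise. President Sadat was prepared to fight a limited war for political ends, and he attacked on October 6. The deployment had been observed, but the objective that explained it had been ruled out. An observer who entertains too many explanations, the right one among them, is in a different position: she may be uncertain, but she can make sense of what she sees. This paper shows that the difference between these two observers decides when forward induction has the structure that Weinstein and Yildiz (2007) found for rationalizability in static games.

The setting is due to Piermont and Zuazo-Garin (2021), henceforth PZ. Each player has a set of payoff states that she never looks beyond, a view of the sets her opponents use, and so on. Given these perceptions, she reasons according to extensive form rationalizability (EFR). The main theorem of PZ starts from a commonly known state space and finite types, and shows that every EFR outcome is the unique one along some convergent sequence of perturbed models. No richness of the original state space is needed. PZ point out what separates this from the static theory. Only commonly known state spaces are perturbed, EFR is not upper hemicontinuous, and uniqueness is not generic. They ask which solution concept gives the strongest robust predictions, and conjecture that a robust concept with unique selections would have to mix forward and backward induction.

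All three obstacles disappear under one condition, the truth axiom for the restrictions that players never abandon. I call perceptions \emph{veridical} if whatever is possible for a player, at any order, is also possible in the picture that her opponents have of her, and if the same holds inside each player's picture of the game. Veridical players may disagree at every order, and their probabilistic beliefs may be wrong in any way. Common knowledge of a state space is a special case.

The first result is a two-sided structure theorem (Theorem \ref{thm:main}). At any veridical model, an outcome is EFR if and only if it is uniquely selected by nearby veridical models, and if and only if it is a limit of EFR outcomes of such models. Types are arbitrary, actions need not be observed, and the selection survives all further small perturbations, veridical or not. On veridical models, then, uniqueness is open and dense, and the answer to PZ's question in terms of outcomes is EFR itself (Corollary \ref{cor:generic}).

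The second result is that the hypothesis cannot be weakened (Theorem \ref{thm:necessity}). A profile of perceptions admits unique selections in every game if and only if it is veridical. A single wrongly excluded state, however high the order at which it appears, produces a game with multiple outcomes on a whole neighborhood of the model.

One might still hope that the converse half of Theorem \ref{thm:main} holds for arbitrary perturbations. It does for generic finite payoff structures (Proposition \ref{prop:generic}). It is false in general: in Section \ref{sec:example}, a vanishing disagreement uniquely selects an outcome that is not EFR.

The main step is a monotonicity property (Proposition \ref{prop:monotone}). Strong belief is not monotone, and enlarging a state space can change entirely how a player reads a surprise. Nevertheless, among veridical models, an enlargement never removes an outcome. It follows that a veridical player cannot steer play to a history that her opponents are unable to rationalize, which is what a contagion argument needs. It also follows that an arbitrary veridical perturbation can be replaced by one that only adds states, and such perturbations are harmless.

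Section \ref{sec:prelim} fixes notation and Section \ref{sec:perceptions} introduces veridicality. Section \ref{sec:results} states the results and Section \ref{sec:literature} relates them to earlier work. The proofs are in the appendices and do not rely on the results of PZ.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamic games}

\subsubsection{Extensive forms}

Let $\Gamma$ be a finite extensive form with perfect recall, no chance moves and a set $I$ of at least two players. Simultaneous moves are allowed, so the games with observed actions studied by PZ are included. The set of nodes is $X$ and the set of terminal nodes, or \emph{outcomes}, is $Z$. Player $i$ has strategies $S_i$ and information sets $H_i$, ordered by precedence $\prec$. The set $H_i$ includes an initial element $h^0$, located at the root, at which $i$ has a single action. Profile $s$ leads to outcome $z(s)$.

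A strategy $s_i$ \emph{allows} a node if some profile containing $s_i$ passes through it. Let $X(s_i)$ be the set of these nodes. A profile passes through a node exactly when all its components allow it. By perfect recall, $s_i$ allows all the nodes of $h\in H_i$ or none. Let $S_{-i}(h)$ be the set of profiles $s_{-i}$ whose components allow a common node of $h$. If $s_i$ allows $h$, then $(s_i,s_{-i})$ passes through $h$ if and only if $s_{-i}\in S_{-i}(h)$.

\subsubsection{Payoff states}

To compare payoff structures, I place them all in one space. Fix Polish spaces $\Theta_0$ and $(\Theta_i)_{i\in I}$, with product $\Theta$, and continuous functions $\hat u_i:Z\times\Theta\to\mathbb R$. \emph{States of nature} are elements of $\Omega_0:=\Theta_0$. \emph{Payoff types} of $i$ are elements $\omega_i=(\theta_i,a_i)$ of $\Omega_i:=\Theta_i\times\mathbb R^Z$, and
\[
u_i(z,\omega):=\hat u_i(z,\theta)+a_i(z).
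\]
For $b\in\mathbb R^Z$, the \emph{shift} $\omega_i+b$ is $(\theta_i,a_i+b)$. A shift changes only the payoffs of player $i$. I identify $\theta_i$ with $(\theta_i,0)$. The space $\Theta$ is arbitrary, so other perturbations of the utility functions can be represented by adding coordinates to it.

\subsection{Initial beliefs}

Let $T_i$ be the universal type space over these Polish spaces, with the product topology. By Brandenburger and Dekel (1993), there is a homeomorphism $t_i\mapsto(\omega_i(t_i),\tau_i(t_i))$ from $T_i$ onto $\Omega_i\times\Delta(\Omega_0\times T_{-i})$.

Let $\delta$ denote the metrics on $\Omega_0$ and $\Omega_i$, truncated at $1$ and chosen so that $\delta(\omega_i,\omega_i+b)\le\|b\|_\infty$. The topology of $T_i$ is generated by the increasing pseudometrics $\rho_0:=0$ and
\[
\rho_{k+1}(t_i,t_i'):=\max\{\delta(\omega_i(t_i),\omega_i(t_i')),\ \kappa_k(\tau_i(t_i),\tau_i(t_i'))\},
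\]
where $\kappa_k$ is the Kantorovich distance for the cost $\max\{\delta(\omega_0,\omega_0'),\max_{j\ne i}\rho_k(t_j,t_j')\}$.

\section{Veridically perceived incentives}\label{sec:perceptions}

\subsection{Subjective payoff structures and models}

A \emph{word} is a nonempty finite sequence $w$ of players in which consecutive letters differ. Its length is $|w|$. The word $ijl$ stands for $i$'s picture of $j$'s picture of $l$.

\begin{definition}[Subjective payoff structures]
A \emph{profile of subjective payoff structures} $d$ assigns to each word $w$, with last letter $i$, nonempty compact sets $N(d_w)\subseteq\Omega_0$ and $P(d_w)\subseteq\Omega_i$. The symbol $d_w$ denotes the part of $d$ indexed by $w$ and its extensions, which is a \emph{subjective payoff structure} for $i$.
\end{definition}

A player $i$ with structure $d_w$ considers only states of nature in $N(d_w)$, has a payoff type in $P(d_w)$, and ascribes $d_{wj}$ to each $j\neq i$. The state space she uses is thus $N(d_w)\times P(d_w)\times\prod_{j\ne i}P(d_{wj})$.\footnote{This builds in PZ's consistency condition, read as saying that the payoff types which $i$ admits for $j$ are those that $j$, in $i$'s picture, admits for herself. Requiring the whole utility profiles to agree would exclude PZ's own examples.} Put $\Lambda(d_w):=N(d_w)\times P(d_w)$. Write $d\sqsubseteq e$ if $\Lambda(d_w)\subseteq\Lambda(e_w)$ for all $w$, and likewise for two structures of the same player. The \emph{view} $d[w]$ is the profile formed by $d_w$ and $(d_{wj})_{j\ne i}$. A profile is \emph{standard} if it represents common knowledge of one state space, that is, if $N(d_w)$ is constant and $P(d_w)$ depends only on the last letter of $w$.

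A superscript minus denotes a product over opponents, as in $T^-(d_w):=\prod_{j\neq i}T(d_{wj})$. The sets $T(d_w)$ of \emph{consistent} types form the largest family such that each $t_i\in T(d_w)$ has $\omega_i(t_i)\in P(d_w)$ and $\tau_i(t_i)$ concentrated on $N(d_w)\times T^-(d_w)$. They are nonempty and compact, and they grow with $d$.

A \emph{model} is a pair $M=(d,t)$ with $t\in T(d):=\prod_iT(d_i)$. The space $\cM$ of all models is metrizable under the following convergence: $(d^n,t^n)\to(d,t)$ if $t^n\to t$ and $\Lambda(d^n_w)\to\Lambda(d_w)$ in the Hausdorff metric for every $w$.\footnote{By uniform continuity on compact sets, this implies convergence at every order of the canonical representations used by PZ. The selection results therefore hold in their sense too. PZ leave implicit how types are compared across payoff structures, and my robustness results refer to the topology defined here.}

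\subsection{Veridicality}

Write $v\le w$ if $v$ is a subsequence of $w$ and the two words have the same last letter.

\begin{definition}[Veridicality]
A profile $d$ is \emph{veridical} if $\Lambda(d_v)\subseteq\Lambda(d_w)$ whenever $v\le w$. It is \emph{veridical up to order $K$} if this holds whenever $|w|\le K$. A structure $d_i$ is veridical if the inclusions hold among the words that start with $i$. The set of models with a veridical profile is $\cV$.
\end{definition}

The inclusion $\Lambda(d_1)\subseteq\Lambda(d_{21})$ says that player 2 does not rule out any payoff type that player 1 may have, or any state of nature that player 1 may consider. The other inclusions repeat this at higher orders. Two facts will be used often:
\begin{enumerate}
\item[(V1)] A profile $d$ is veridical if and only if each $d_i$ is veridical and $d_l\sqsubseteq d_{il}$ for all $l\ne i$.
\item[(V2)] If $d_i$ is veridical and $w$ starts with $i$, then $d_w$ and $d[w]$ are veridical. If $d$ is veridical, then $d\sqsubseteq d[i]$.
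\end{enumerate}
For (V1), given $v\le w$, first pass from $v$ to the final segment of $w$ that begins at the first letter of $v$, and then prepend the remaining letters one at a time. Fact (V2) follows from (V1) and the definition.

Standard profiles are veridical. So are profiles in which each player's sets increase with the length of the word. So is any profile of compact sets read off a partitional model of knowledge, by collecting the states reached when one moves within the cells of the successive players in $w$: one may stay put at any step. PZ's counterexample to robustness is not veridical. There, player 1's payoff from stopping is $2-1/n$, while player 2 admits only $2+1/n$.

\subsection{Solution concept}

Fix a structure $d_w$ of player $i$. A belief about nature and the opponents is \emph{compatible} with $h\in H_i$ if it gives probability one to $S_{-i}(h)$. It \emph{justifies} $s_i$ at $h$, for a given payoff type, if it is compatible with $h$ and $s_i$ maximizes expected payoff among the strategies that allow $h$.

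A \emph{conjecture} for $t_i\in T(d_w)$ is a family $\mu=(\mu(h))_{h\in H_i}$ of beliefs on $N(d_w)\times T^-(d_w)\times S_{-i}$ with three properties. Each $\mu(h)$ is compatible with $h$. The marginal of $\mu(h^0)$ on $\Omega_0\times T_{-i}$ is $\tau_i(t_i)$. If $g\prec h$ and $\mu(g)$ gives $S_{-i}(h)$ positive probability, then $\mu(h)$ is its conditional.\footnote{On the behavioral equivalence of this and stronger forms of the chain rule, see Battigalli, Catonini and Manili (2022).} A strategy is a \emph{best reply} to $\mu$ if $\mu(h)$ justifies it, for $\omega_i(t_i)$, at every $h$ that it allows.

\begin{definition}[EFR; Pearce, 1984; Battigalli, 1997; PZ]
Let $F_0(d_w,t_i):=S_i$. Given $F_k$, let
\begin{align*}
G_k(d_w)&:=\{(t_i,s_i):t_i\in T(d_w),\ s_i\in F_k(d_w,t_i)\},\\
A_k(d_w)&:=\bigcup_{(t_i,s_i)\in G_k(d_w)}X(s_i),\qquad O_k(d_w):=\bigcap_{j\ne i}A_k(d_{wj}).
\end{align*}
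A conjecture $\mu$ is a \emph{$k$-conjecture} if $\mu(h)$ is concentrated on $N(d_w)\times G^-_\ell(d_w)$ whenever $\ell\le k$ and $h$ meets $O_\ell(d_w)$. The set $F_{k+1}(d_w,t_i)$ consists of the best replies to $k$-conjectures for $t_i$, and $F:=\bigcap_kF_k$.
\end{definition}

Up to the numbering of rounds, this is the definition in PZ. The set $A_k(d_w)$ contains the nodes that the player may allow after $k$ rounds, and $O_k(d_w)$ contains those that, in her picture, her opponents may allow. For a model $M=(d,t)$, let $F(M):=\prod_iF(d_i,t_i)$, define $F_k(M)$ likewise, and let
\[
\cZ(M):=\{z(s):s\in F(M)\}
\]
be the set of EFR outcomes. It is nonempty by Lemma \ref{lem:local}.

\section{Results}\label{sec:results}

\subsection{Monotonicity and robustness}

\begin{proposition}[Monotonicity of outcomes]\label{prop:monotone}
If $d\sqsubseteq e$ are veridical and $t\in T(d)$, then $\cZ(d,t)\subseteq\cZ(e,t)$.
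\end{proposition}

The difficulty is that, under $e$, an opponent may respond to a deviation in a way that makes it profitable. If $e$ is only slightly larger than $d$, however, then under $d$ that opponent already regards the player as capable of everything she can do under $e$. Any deviation the player might choose then leads to nodes at which the opponent's old behavior can be reproduced. A general enlargement is a chain of such slight ones.

\begin{proposition}[Robustness of outcomes]\label{prop:robust}
For every $M\in\cV$ there are $K\in\mathbb N$ and a neighborhood of $M$ in $\cM$ such that $\cZ(M')\subseteq\cZ(M)$ for every $M'$ in the neighborhood that is veridical up to order $K$. In particular, $\cZ$ is upper hemicontinuous on $\cV$.
\end{proposition}

PZ prove upper hemicontinuity in types for a fixed payoff structure. Here the payoff structure varies too. The restriction to outcomes is needed: in Section \ref{sec:example}, EFR strategies fail to be upper hemicontinuous even across standard models.

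\subsection{Unique selections}

\begin{theorem}[Structure theorem]\label{thm:main}
Let $M\in\cV$ and $z\in Z$. The following are equivalent:
\begin{enumerate}
\item[(i)] $z\in\cZ(M)$.
\item[(ii)] There are models $M^n\in\cV$ converging to $M$ such that, for each $n$, $\cZ=\{z\}$ on a neighborhood of $M^n$ in $\cM$.
\item[(iii)] There are models $M^n\in\cM$ converging to $M$ such that, for each $n$, $M^n$ is veridical up to order $n$ and $z\in\cZ(M^n)$.
\end{enumerate}
\end{theorem}

Theorem 1 of PZ is the implication from (i) to $\cZ(M^n)=\{z\}$, for standard $M$, finite types and observed actions. Their perturbations are commonly known up to ever higher orders, so (iii) shows that no other outcome can be reached by perturbations of that kind.

\begin{corollary}[Generic uniqueness and strongest robust predictions]\label{cor:generic}
The models with a unique EFR outcome form an open and dense subset of $\cV$. Moreover, if $W:\cV\rightrightarrows Z$ is upper hemicontinuous and $W(M)\cap\cZ(M)\ne\emptyset$ on a dense subset of $\cV$, then $\cZ(M)\subseteq W(M)$ for all $M\in\cV$.
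\end{corollary}

In particular, no proper nonempty-valued refinement of $\cZ$ is robust on $\cV$.

\subsection{The exact domain of unique selections}

A profile whose sets lie in $\Theta_0$ and $(\Theta_i)_i$, without shifts, makes sense for every extensive form and all utility functions. One can therefore ask which profiles support a structure theorem regardless of the game.

\begin{theorem}[Necessity of veridicality]\label{thm:necessity}
For a profile $d$ without shifts, the following are equivalent:
\begin{enumerate}
\item[(i)] $d$ is veridical.
\item[(ii)] For all $\Gamma$, $\hat u$ and $t\in T(d)$, every outcome in $\cZ(d,t)$ is the unique EFR outcome along some sequence of models converging to $(d,t)$.
\item[(iii)] For all $\Gamma$, $\hat u$ and $t\in T(d)$, some outcome is the unique EFR outcome along such a sequence.
\end{enumerate}
If $d$ is not veridical, then there are a two-stage game with observed actions and $t\in T(d)$ such that every model in a neighborhood of $(d,t)$ has at least two EFR outcomes.
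\end{theorem}

\subsection{Non-veridical perturbations}

\subsubsection{Generic payoffs}

Parts (i) and (ii) of Theorem \ref{thm:main} stay equivalent when arbitrary perturbations are admitted, provided that payoffs are generic.

\begin{proposition}[Generic robustness]\label{prop:generic}
Let $\Theta'\subseteq\Theta$ be a finite product set. There is a closed Lebesgue-null set of payoff arrays in $\mathbb R^{I\times Z\times\Theta'}$ with the following property. If the restriction of $\hat u$ to $\Theta'$ lies outside it, then $F$ is upper hemicontinuous, on the whole of $\cM$, at every model whose states of nature and payoff types are all drawn from $\Theta'$.
\end{proposition}

At a veridical model of this kind, the EFR outcomes are thus exactly the outcomes that some perturbation uniquely selects.

\subsubsection{Counterexample}\label{sec:example}

Genericity cannot be dropped. Player 1 chooses Out, which gives both players $0$, or In, which leads to the simultaneous game
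\[
\begin{array}{c|ccc}
&L&C&R\\\hline
U&1,\,0&-1,\,2&-1,\,1\\
D&-1,\,0&\eta,\,1&-1,\,2
\end{array}
\]
The number $\eta$ is player 1's payoff type.

Suppose that $\eta=0$ is commonly known. Round 1 removes $L$, round 2 removes $(\text{In},U)$, round 3 removes $C$ and round 4 removes $(\text{In},D)$. Player 2 is left with $R$, and the only EFR outcome is Out.

Suppose instead that $\eta=-\eps<0$ is commonly known. Round 1 now removes $(\text{In},D)$ as well as $L$, and round 2 removes $(\text{In},U)$ and $R$. The outcome is still Out. But the best rationalization of In is now $U$, so player 2 is left with $C$.

Finally, let player 2 take $\eta=-\eps$ to be commonly known, and let player 1 know this while her payoff type is $\eta=+\eps$. Player 2 plays $C$, so player 1 plays $(\text{In},D)$. As $\eps\to0$, these models converge to common knowledge of $\eta=0$. Their unique EFR outcome $(\text{In},D,C)$ is not EFR in the limit.

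I leave open how to list the selectable outcomes of a given game at a non-veridical model, or under non-veridical perturbations of payoffs with such ties.

\section{Related literature}\label{sec:literature}

The contagion argument originates with Weinstein and Yildiz (2007). Penta (2012) and Chen (2012) extend it to dynamic games under richness, where, as PZ observe, forward induction has no bite. Penta (2013) and Chen, Takahashi and Xiong (2022) study selections in static games without richness, and Heifetz and Kets (2018) obtain robust multiplicity from bounded reasoning. The framework used here is that of PZ. So are the ingredients of the selection in Appendix \ref{app:theorems}: small bonuses that break ties, initial beliefs that reach every rationalizable information set, dominant types placed at a high order, and the need to confine deviations to rationalizable nodes. What is new in that argument is that confinement holds for all veridical profiles and that the selection is stable.

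Proposition \ref{prop:monotone} belongs to a line of work showing that forward induction is better behaved on paths than on strategies. Chen and Micali (2013) and Perea (2018) prove order independence for outcomes, and Catonini (2020) proves monotonicity for restrictions that have no bite off the path. The closest result is that of Battigalli and Catonini (2026). They fix a commonly known state space and show that paths are monotone in restrictions on \emph{initial} beliefs about types. Here the state space itself varies, which restricts beliefs at every information set, and it need not be commonly known. I take from this literature two ideas: imitating strategies only on reachable histories, and linking two procedures by a chain of intermediate ones. For complete information games with commonly known payoffs, Proposition \ref{prop:robust} can also be derived from order independence, since each elimination in the limit game is strict and so remains valid nearby. The local description of EFR in Lemma \ref{lem:local} is in the spirit of Shimoji and Watson (1998).

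\appendix

\section{Proofs I: Propositions}

\subsection{Auxiliary results}

Let $R_k(d_w):=\{(\omega_i(t_i),s_i):(t_i,s_i)\in G_k(d_w)\}$ and $O_{-1}(d_w):=X$. The \emph{level} $\ell_k(h)$ of $h\in H_i$ under $d_w$ is the largest $\ell\le k$ such that $h$ meets $O_\ell(d_w)$. The sets $G_k$ decrease in $k$. Hence a conjecture is a $k$-conjecture exactly when each $\mu(h)$ is \emph{admissible}, meaning concentrated on $N(d_w)\times G^-_{\ell_k(h)}(d_w)$. Two standard constructions are used throughout.

\emph{Completion.} Suppose that admissible, compatible beliefs obeying the chain rule are given on a subset of $H_i$ that contains $h^0$ and is closed under predecessors. Proceed down $H_i$, conditioning the belief at the immediate predecessor when possible and otherwise choosing any admissible, compatible belief. The result is a $k$-conjecture. Indeed, levels weakly decrease along $\prec$, and an information set reached with positive probability has the level of its predecessor.

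\emph{Dynamic programming.} Given a conjecture $\mu$ and a strategy $s_i$, choose optimal actions backwards through $H_i$, breaking ties in favor of $s_i$. This gives a best reply $r_i$ to $\mu$ such that $r_i(h)=s_i(h)$ whenever both allow $h$ and $\mu(h)$ justifies $s_i$ at $h$.

\begin{lemma}[Local description]\label{lem:local}
\begin{enumerate}
\item[(a)] $G_k(d_w)$ is compact and $F_k(d_w,t_i)$ is nonempty.
\item[(b)] For $\omega_i\in P(d_w)$, we have $(\omega_i,s_i)\in R_{k+1}(d_w)$ if and only if, at each $h$ that it allows, $s_i$ is justified by a finitely supported belief on $N(d_w)\times R^-_{\ell_k(h)}(d_w)$. Moreover, $s_i\in F_{k+1}(d_w,t_i)$ if and only if $(\omega_i(t_i),s_i)\in R_{k+1}(d_w)$ and $s_i$ is justified at $h^0$ by a belief on $N(d_w)\times G_k^-(d_w)$ with marginal $\tau_i(t_i)$.
\item[(c)] $R_k(d_w)$ and $A_k(d_w)$ depend only on the sets at words of length at most $|w|+k$. If $d_w\sqsubseteq e_w$ agree at those words, then $F_k(d_w,\cdot)=F_k(e_w,\cdot)$ on $T(d_w)$.
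\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $k$. The events $S_{-i}(h)$ are clopen, so weak limits of conjectures are conjectures. Admissibility and optimality are closed conditions, so $G_{k+1}$ is closed. Assigning to each opposing type its first strategy in $F_k$ is a Borel map, and it gives an admissible initial belief. Completion and dynamic programming then give an element of $F_{k+1}$.

(b) Necessity follows by projecting the beliefs $\mu(h)$. By Carath\'eodory's theorem, the finitely many expected payoffs at $h$ can be reproduced by a belief with finite support. For sufficiency, lift each support point from $R^-_{\ell_k(h)}$ to $G^-_{\ell_k(h)}$. Start from the belief at $h^0$, which in the first statement also defines the type. Complete it, using the lifted belief at each $h$ allowed by $s_i$ at which conditioning is impossible. Where conditioning is possible, optimality of $s_i$ is inherited from the predecessor.

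(c) This follows from (b) by induction on $k$.
\end{proof}

A finitely supported belief \emph{strictly} justifies $s_i$ at $h$ if it is compatible with $h$ and every strategy allowing $h$ either earns strictly less than $s_i$ or yields the same outcome as $s_i$ at each support point. Let $Q_0:=R_0$. Define $Q_{k+1}(d_w)$ by the condition for $R_{k+1}(d_w)$ in Lemma \ref{lem:local}(b), with strict justification, with $Q^-$ in place of $R^-$, and with the same levels. Call $d$ \emph{$K$-regular} if, whenever $|w|+k\le K$, every node of $A_k(d_w)$ is allowed by a strategy that occurs in $Q_k(d_w)$.

\begin{lemma}[Continuity]\label{lem:cont}
Let $d^n\to d$. Suppose that $d\sqsubseteq d^n$ for all $n$, or that $d$ is $K$-regular. If $|w|+k\le K$, then:
\begin{enumerate}
\item[(a)] $A_k(d^n_w)=A_k(d_w)$ for large $n$.
\item[(b)] Every cluster point of a sequence $(t_i^n,s_i^n)\in G_k(d_w^n)$ lies in $G_k(d_w)$.
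\end{enumerate}
\end{lemma}

\begin{proof}
At each word, the union of the sets of $d$ and of all $d^n$ is compact, so all the types and beliefs involved lie in compact sets. By the portmanteau theorem, a weak limit of measures concentrated on sets $C^n$ is concentrated on the set of cluster points of sequences drawn from the $C^n$.

I prove (a) and (b) by induction on $k$, together with a third claim (c). In the first case, (c) says that $R_k(d_w)\subseteq R_k(d^n_w)$ for large $n$. In the second, it says that for each $(\omega_i,s_i)\in Q_k(d_w)$ there are $\omega_i^n\to\omega_i$ with $(\omega_i^n,s_i)\in R_k(d^n_w)$ for large $n$. For $k=0$, (a) and (c) are immediate, and (b) follows by applying the portmanteau theorem order by order.

Suppose that the claims hold up to $k$ and that $|w|+k+1\le K$. By (a) at the words $wj$, the levels $\ell_k(h)$ under $d^n_w$ and under $d_w$ agree for large $n$. By (b) at those words, a limit of $k$-conjectures under $d_w^n$ is therefore a $k$-conjecture under $d_w$. Optimality passes to the limit, which proves (b) for $k+1$. By compactness, this also gives $A_{k+1}(d^n_w)\subseteq A_{k+1}(d_w)$ for large $n$.

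For (c), use Lemma \ref{lem:local}(b). In the first case, the justifying beliefs under $d_w$ remain available under $d_w^n$. In the second, move the finitely many support points to nearby points of $N(d^n_w)\times R^-_{\ell_k(h)}(d_w^n)$ with the same strategies, and take $\omega_i^n\in P(d^n_w)$ converging to $\omega_i$. Strict inequalities persist, and strategies with identical outcomes remain tied. In both cases, (c) gives the remaining inclusion in (a).
\end{proof}

\subsection{Proposition \ref{prop:monotone}}

For a profile $d$, let $A_k(d):=\bigcap_iA_k(d_i)$. All the sets $A_k$ and $O_k$ are closed under predecessors.

\begin{lemma}[Imitation and confinement]\label{lem:imitation}
For every $k\ge0$:
\begin{enumerate}
\item[(a)] If $d_i\sqsubseteq e_i$ are veridical and $(t_i,s_i)\in G_k(d_i)$, there is $r_i\in F_k(e_i,t_i)$ with $X(s_i)\cap O_{k-1}(d_i)\subseteq X(r_i)$.
\item[(b)] If $d\sqsubseteq e$ are veridical profiles, then $A_k(d)\subseteq A_k(e)$. In particular, taking $e=d[i]$ gives $A_k(d)\subseteq O_k(d_i)$ for all $i$.
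\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $k=0$. Assume them for $k$.

\emph{Step 1: part (a) for $k+1$, when in addition $e_i\sqsubseteq d_{iji}$ for all $j\ne i$.} Let $s_i$ be a best reply to a $k$-conjecture $\mu$ for $t_i$ under $d_i$. For each $(t_j,s_j)\in G_k(d_{ij})$, let $s_j'$ be the first strategy in $F_k(e_{ij},t_j)$ such that
\[
X(s_j)\cap O_{k-1}(d_{ij})\subseteq X(s_j').
\]
It exists by (a) for $k$. The map $\varphi:(\omega_0,t_{-i},s_{-i})\mapsto(\omega_0,t_{-i},s_{-i}')$ is Borel, because $G_k(e_{ij})$ is closed.

Consider the profile $c$ formed by $e_i$ and $(d_{ij})_{j\ne i}$. It is veridical by (V1), because $d_{ij}\sqsubseteq e_{ij}$, $e_i\sqsubseteq d_{iji}$, and $d_{il}\sqsubseteq d_{ijl}$ for $l\ne i,j$. The profile $d[i]$ is veridical too. By (b) for $k$, both $A_k(c)$ and $A_k(d[i])$ are contained in $O_k(d_{ij})\subseteq O_{k-1}(d_{ij})$ for every $j\ne i$. So if $q_i$ is a strategy that occurs in $G_k(d_i)$ or in $G_k(e_i)$, the outcome $z(q_i,s_{-i})$ is allowed by every $s_j'$. That is,
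\begin{equation}\label{eq:same}
z(q_i,s_{-i}')=z(q_i,s_{-i})\qquad\text{for all }(t_{-i},s_{-i})\in G_k^-(d_i).
\end{equation}

Let $H^*$ be the set of $h\in H_i$ that $s_i$ allows and that meet $O_k(d_i)$. It contains $h^0$ and is closed under predecessors. For $h\in H^*$, let $\mu'(h)$ be the image of $\mu(h)$ under $\varphi$. By \eqref{eq:same} with $q_i=s_i$, the map $\varphi$ preserves each event $S_{-i}(h)$ with $h\in H^*$. These beliefs are therefore compatible and obey the chain rule. They are concentrated on $N(e_i)\times G^-_k(e_i)$, and $\mu'(h^0)$ has marginal $\tau_i(t_i)$. Complete them to a $k$-conjecture $\mu'$ under $e_i$. Let $r_i\in F_{k+1}(e_i,t_i)$ be the best reply to $\mu'$ that breaks ties in favor of $s_i$.

Suppose that $r_i$ and $s_i$ differ somewhere on $H^*$, and take a minimal such $h$. Both strategies allow $h$, and \eqref{eq:same} applies to both. With $U$ denoting expected payoff,
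\[
U(r_i,\mu'(h))=U(r_i,\mu(h))\le U(s_i,\mu(h))=U(s_i,\mu'(h)).
\]
Hence $\mu'(h)$ justifies $s_i$, and so $r_i(h)=s_i(h)$, a contradiction. Thus $r_i=s_i$ on $H^*$. Every information set of $i$ on the way to a node of $X(s_i)\cap O_k(d_i)$ lies in $H^*$, so $r_i$ allows that node.

\emph{Step 2: part (a) for $k+1$.} For $m\ge0$, let $c^m_i$ agree with $d_i$ at words of length at most $m$ and with $e_i$ at longer words. Each $c_i^m$ is veridical, and $d_i\sqsubseteq c_i^m\sqsubseteq c_i^{m-1}$, with $c^0_i=e_i$. Let $v$ be a word that starts with $i$. If $|v|\ge m$, then
\[
\Lambda(c_v^{m-1})=\Lambda(e_v)\subseteq\Lambda(e_{ijv})=\Lambda(c^m_{ijv}).
\]
Otherwise $\Lambda(c_v^{m-1})=\Lambda(d_v)\subseteq\Lambda(d_{ijv})\subseteq\Lambda(c^m_{ijv})$. So Step 1 applies to each pair $c_i^m\sqsubseteq c_i^{m-1}$.

Let $(t_i,s_i)\in G_{k+1}(d_i)$ and $Y:=X(s_i)\cap O_k(d_i)$. By (b) for $k$,
\[
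Y\subseteq A_k(d[i])\subseteq A_k(c^m[i])\subseteq O_k(c_i^m)\qquad\text{for all }m.
\]
By Lemma \ref{lem:local}(c), $s_i\in F_{k+1}(c_i^{k+2},t_i)$. Applying Step 1 for $m=k+2,\dots,1$ gives $r_i\in F_{k+1}(e_i,t_i)$ with $Y\subseteq X(r_i)$.

\emph{Step 3: part (b) for $k+1$.} Let $x\in A_{k+1}(d)$ and fix $i$. Then $x\in X(s_i)$ for some $(t_i,s_i)\in G_{k+1}(d_i)$, and $x\in A_k(d)\subseteq O_k(d_i)$. By Step 2, $x\in A_{k+1}(e_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monotone}]
Let $s\in F_k(d,t)$. By Lemma \ref{lem:imitation}(b), $z(s)\in A_k(d)\subseteq O_{k-1}(d_i)$ for all $i$. By part (a), each $i$ has some $r_i\in F_k(e_i,t_i)$ that allows $z(s)$. Hence
\begin{equation}\label{eq:mono}
z(F_k(d,t))\subseteq z(F_k(e,t))\qquad\text{for all }k.
\end{equation}
Strategy sets are finite, so both sides are eventually constant, with limits $\cZ(d,t)$ and $\cZ(e,t)$.
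\end{proof}

\subsection{Proposition \ref{prop:robust}}

\begin{proof}
Let $M=(d,t)$. Choose $k$ with $F_k(M)=F(M)$, and put $K:=k+1$. Let $(d^n,t^n)\to M$, with each $d^n$ veridical up to order $K$. Define $\bar d^n$ by
\[
N(\bar d^n_w):=\bigcup_{v\le w}N(d^n_v),\qquad P(\bar d^n_w):=\bigcup_{v\le w}P(d^n_v).
\]
Then $\bar d^n$ is veridical, contains $d^n$ and agrees with it at words of length at most $K$. It converges to $d$, because the unions are finite and $d$ is veridical. Obtain $e^n$ by taking the unions of the sets $N$ and $P$ of $\bar d^n$ with those of $d$. Then $e^n$ is veridical, $d\sqsubseteq e^n$ and $e^n\to d$. For large $n$,
\[
\cZ(d^n,t^n)\subseteq z(F_k(d^n,t^n))=z(F_k(\bar d^n,t^n))\subseteq z(F_k(e^n,t^n))\subseteq z(F_k(d,t))=\cZ(M).
\]
The middle three relations follow from Lemma \ref{lem:local}(c), from \eqref{eq:mono} and from Lemma \ref{lem:cont}(b), in that order. Since $\cM$ is metrizable, the required neighborhood exists.
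\end{proof}

\subsection{Proposition \ref{prop:generic}}

Let $b(s_i)\in\mathbb R^Z$ be the indicator of $Z\cap X(s_i)$. For all $r_i$ and $s_{-i}$,
\begin{equation}\label{eq:bonus}
b(s_i)\text{ equals }1\text{ at }z(r_i,s_{-i})\iff z(r_i,s_{-i})=z(s_i,s_{-i}).
\end{equation}
So if a finitely supported belief justifies $s_i$ at $h$, it does so strictly once a positive multiple of $b(s_i)$ is added to $i$'s payoffs.

\begin{proof}
Fix $i$, $\theta_i\in\Theta_i'$, $s_i$, an information set $h$ allowed by $s_i$, and $Y\subseteq\Theta_0'\times\Theta'_{-i}\times S_{-i}(h)$. The payoff arrays for which some belief on $Y$ justifies $s_i$ at $h$ form a semialgebraic set, by the Tarski--Seidenberg theorem. Its boundary is closed and null. Exclude these finitely many boundaries.

For the remaining arrays, if some belief on $Y$ justifies $s_i$ at $h$, then some belief on $Y$ does so after a small positive multiple of $b(s_i)$ is subtracted. That belief strictly justifies $s_i$ under the original payoffs. By induction, $Q_k=R_k$ for every profile $d$ drawn from $\Theta'$, so $d$ is $K$-regular for all $K$. Given $t$, choose $k$ with $F_k(d,t)=F(d,t)$. Lemma \ref{lem:cont}(b) then gives $F(M')\subseteq F_k(M')\subseteq F(d,t)$ for all $M'$ near $(d,t)$.
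\end{proof}

\section{Proofs II: Theorems}\label{app:theorems}

\subsection{Perturbation of payoff structures}

Fix a veridical profile $d$ and $K\ge1$. Choose $L$ larger than twice the maximum of $|u_i|$, over all $i$ and all outcomes, on the state spaces used at the words of length $K+1$. For $\eps\ge0$, define $e=e^\eps$ by $N(e_w):=N(d_w)$ and $P(e_w):=P(d_w)+B_w$. Here, for $w$ ending in $i$,
\[
B_w:=\begin{cases}\{0\}\cup\{\eps b(s_i):s_i\in S_i\}&\text{if }|w|\le K,\\ \{0\}\cup\{\eps b(s_i),\,Lb(s_i):s_i\in S_i\}&\text{if }|w|>K.\end{cases}
\]
Then $e$ is veridical and $d\sqsubseteq e$.

\begin{lemma}[Stable reachability]\label{lem:stable}
For all sufficiently small $\eps>0$, the following holds. If $e^n\to e$ and $|w|+k\le K$, then $A_k(e^n_w)=A_k(d_w)$ for large $n$.
\end{lemma}

\begin{proof}
The profile with $\eps=0$ agrees with $d$ at words of length at most $K$. It is contained in $e^\eps$ and is its limit as $\eps\to0$. By Lemmas \ref{lem:local}(c) and \ref{lem:cont}(a), for small $\eps$ we have $A_k(e_w)=A_k(d_w)$ whenever $|w|+k\le K$. Fix such an $\eps>0$.

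In the same range, I claim that $(\omega_i,s_i)\in R_k(d_w)$ implies $(\omega_i+\eps b(s_i),s_i)\in Q_k(e_w)$. This is clear for $k=0$. For the inductive step, note that the relevant levels under $d_w$ and $e_w$ agree. Take the beliefs given by Lemma \ref{lem:local}(b), and replace each $(\omega_j,s_j)$ in their supports by $(\omega_j+\eps b(s_j),s_j)$. This does not affect $i$'s payoffs, and by \eqref{eq:bonus} her own shift makes the justification strict. The claim follows.

Hence $e$ is $K$-regular, and Lemma \ref{lem:cont}(a) applies to every sequence converging to $e$.
\end{proof}

\subsection{Contagion}

Fix $\eps>0$ as in Lemma \ref{lem:stable}.

\begin{lemma}[Contagion]\label{lem:contagion}
Let $0\le k\le K$, let $w$ be a word of length $K+1-k$ ending in $i$, and let $(t_i,s_i)\in G_k(d_w)$. There is $t_i^*\in T(e_w)$ such that:
\begin{enumerate}
\item[(a)] $\omega_i(t_i^*)$ is a shift of $\omega_i(t_i)$, and $\rho_k(t_i,t_i^*)\le k\eps$.
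\item[(b)] If $e^n\to e$, $t^n_i\to t_i^*$ and $(t_i^n,r_i)\in G_{k+1}(e^n_w)$ for all $n$, then $X(s_i)\cap O_{k-1}(d_w)\subseteq X(r_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, give $t_i^*$ the payoff type $\omega_i(t_i)+Lb(s_i)$ and the belief $\tau_i(t_i)$. Suppose that $r_i$ and $s_i$ both allow $h$ and differ at $h$. Against every $s_{-i}\in S_{-i}(h)$, the strategy $s_i$ collects $L$ and $r_i$ does not. By the choice of $L$, $r_i$ is strictly worse at $h$ under every belief, also in $(e_w^n,t_i^n)$ for large $n$. This proves (b).

Assume the lemma for some $k<K$. Let $|w|=K-k$ and $(t_i,s_i)\in G_{k+1}(d_w)$, and let $s_i$ be a best reply to the $k$-conjecture $\mu$. Let $H^*$ be the set of $h\in H_i$ that $s_i$ allows and that meet $O_k(d_w)$.

\emph{Step 1: a finite belief that reaches all of $H^*$.} Let $|h|$ be the number of predecessors of $h$ in $H_i$. For $\lambda>0$, let $\nu_\lambda$ be the probability measure proportional to $\sum_{g\in H^*}\lambda^{|g|}\mu(g)$. It is concentrated on $N(d_w)\times G^-_k(d_w)$, and $\nu_\lambda\to\mu(h^0)$ as $\lambda\to0$.

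Fix $h\in H^*$. If $g\in H^*$ and $\mu(g)$ gives $S_{-i}(h)$ positive probability, then some play passes through both $g$ and $h$, so they are comparable. If $g\preceq h$, the conditional of $\mu(g)$ on $S_{-i}(h)$ is $\mu(h)$. If $g\succ h$, the weight of $\mu(g)$ is negligible relative to that of $\mu(h)$. So the conditional of $\nu_\lambda$ on $S_{-i}(h)$ tends to $\mu(h)$.

Take $\lambda$ small and approximate $\nu_\lambda$ weakly. This gives a finitely supported $\nu$ on $N(d_w)\times G_k^-(d_w)$ with two properties:
\begin{enumerate}
\item[(N1)] The marginal of $\nu$ on $\Omega_0\times T_{-i}$ is within $\eps$ of $\tau_i(t_i)$ for $\kappa_k$.
\item[(N2)] For each $h\in H^*$, the event $S_{-i}(h)$ has positive probability. Conditional on it, every strategy allowing $h$ gives $\omega_i(t_i)$ less than the payoff of $s_i$ plus $\eps$.
\end{enumerate}

\emph{Step 2: the type.} For each $(t_j,s_j)$ in the support of $\nu$, let $t_j^*\in T(e_{wj})$ be the type given by the induction hypothesis. Give $t_i^*$ the payoff type $\omega_i(t_i)+\eps b(s_i)$, and let $\tau_i(t_i^*)$ be the law of $(\omega_0,t_{-i}^*)$ under $\nu$. Then $t_i^*\in T(e_w)$, and $\rho_{k+1}(t_i,t_i^*)\le\eps+k\eps$ by (N1). This is (a).

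\emph{Step 3: the opponents' behavior.} Let $e^n\to e$, $t_i^n\to t_i^*$ and $(t_i^n,r_i)\in G_{k+2}(e^n_w)$. For each $n$, some belief on $N(e_w^n)\times G^-_{k+1}(e^n_w)$ with marginal $\tau_i(t_i^n)$ justifies $r_i$ at $h^0$. Along a subsequence, these beliefs converge to some $\nu'$. It has marginal $\tau_i(t_i^*)$ and justifies $r_i$ at $h^0$ for $\omega_i(t_i^*)$.

Couple $\nu$ and $\nu'$ as follows. Draw $(\omega_0,t_{-i},s_{-i})$ from $\nu$, and then draw $s_{-i}'$ from $\nu'$ conditional on $(\omega_0,t_{-i}^*)$. Then $(\omega_0,t^*_{-i},s'_{-i})$ has law $\nu'$. Almost surely, each $(t_j^*,s_j')$ is a cluster point of a sequence drawn from the sets $G_{k+1}(e^n_{wj})$. The induction hypothesis gives
\[
X(s_j)\cap O_{k-1}(d_{wj})\subseteq X(s_j').
\]
Since $|w|+k=K$, Lemma \ref{lem:stable} gives $X(r_i)\subseteq A_k(d_w)$. Also $X(s_i)\subseteq A_k(d_w)$. So for $q_i\in\{r_i,s_i\}$, Lemma \ref{lem:imitation}(b) applied to the veridical profile $d[w]$ gives
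\[
z(q_i,s_{-i})\in A_k(d[w])\subseteq O_k(d_{wj})\subseteq O_{k-1}(d_{wj})\qquad\text{for all }j\ne i.
\]
Therefore
\begin{equation}\label{eq:coupled}
z(q_i,s'_{-i})=z(q_i,s_{-i})\quad\text{almost surely, for }q_i\in\{r_i,s_i\}.
\end{equation}

\emph{Step 4: the player's behavior.} Suppose that $r_i$ and $s_i$ differ on $H^*$, and take a minimal such $h$. Both allow $h$. By \eqref{eq:coupled}, the events $s_{-i}\in S_{-i}(h)$ and $s'_{-i}\in S_{-i}(h)$ coincide almost surely, and by (N2) they have positive probability. Since $r_i$ is optimal at $h^0$ against $\nu'$, it does at least as well as $s_i$ conditional on this event.

The opponents' shifts do not affect $i$. By \eqref{eq:coupled}, the conditional payoffs of both strategies can therefore be computed under $\nu$. There, $r_i$ gains less than $\eps$ over $s_i$ before the bonus, by (N2), while $s_i$ collects the bonus $\eps$ and $r_i$ does not. This is a contradiction. Hence $r_i=s_i$ on $H^*$, which gives $X(s_i)\cap O_k(d_w)\subseteq X(r_i)$.
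\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:generic}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:robust}.

Assume (i), with $M=(d,t)$, $s\in F(M)$ and $z=z(s)$. For each $K$, construct $e$ with $\eps\le K^{-2}$ as in Lemma \ref{lem:stable}. Apply Lemma \ref{lem:contagion} with $k=K$ and $w=i$ to each $(t_i,s_i)$, and put $M^K:=(e,t^*)\in\cV$. At words of length at most $K$, the sets of $e$ are within $\eps$ of those of $d$. Also $\rho_K(t_i,t_i^*)\le1/K$. So $M^K\to M$.

By Lemma \ref{lem:imitation}(b), $z\in A_K(d)\subseteq O_{K-1}(d_i)$ for all $i$. If a profile $r$ is EFR along a sequence converging to $M^K$, Lemma \ref{lem:contagion}(b) shows that every $r_i$ allows $z$. Hence $z(r)=z$. There are finitely many strategy profiles and $\cZ$ is nonempty, so $\cZ=\{z\}$ on a neighborhood of $M^K$ in $\cM$.
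\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Openness follows from Proposition \ref{prop:robust}, and density from Theorem \ref{thm:main}. Let $z\in\cZ(M)$. Each open set in Theorem \ref{thm:main}(ii) meets the dense subset, and $z\in W$ at every point of the intersection. Such points can be chosen to converge to $M$, so $z\in W(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:necessity}}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii), and (ii) implies (iii) because $\cZ$ is nonempty. It remains to prove the last sentence of the theorem. Suppose that $d$ is not veridical.

\emph{Step 1: the game.} If $v\le w$ and $v\ne w$, one can delete a letter of $w$ other than the last, merge its neighbors if they are equal, and keep $v$ as a subsequence. So some inclusion fails for a single deletion. That is, there is a word $xjy$, with $x=x_1\cdots x_p$ ($p\ge0$) and $y=y_1\cdots y_m$ ($m\ge1$), and there is a point
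\[
\theta^*\in\Lambda(d_v)\setminus\Lambda(d_{xjy}),
\]
where $v$ is $xy$ with $x_p$ and $y_1$ merged if they are equal. Put $K:=p+m+2$.

Choose a continuous function $f$ on $\Theta_0\times\Theta_{y_m}$ such that $f(\theta^*)\ge100$ and $f\le-100$ on $\Lambda(d_{xjy})$. Require also that the maximum and the minimum of $f$ on $\Lambda(d_w)$ have absolute value at least $100$ for every word $w$ of length at most $K$ ending in $y_m$. A large multiple of $\operatorname{dist}(\cdot,\Lambda(d_{xjy}))-c$ works, if $c>0$ is small and avoids finitely many values.

In the first stage, simultaneously, $y_q$ chooses a bit $\alpha_q$ for each $q\le m$, and $x_q$ chooses a bit $\beta_q$ for each $q\le p$. A player who occurs several times chooses several bits. The bits are observed. In the second stage, $y_1$ and $j$ simultaneously choose bits $\gamma$ and $\xi$, respectively. Each player's payoff is the sum of her terms in this table:
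\[
\begin{array}{ll}
y_q\ (q<m):\ 100\cdot\mathbf 1\{\alpha_q=\alpha_{q+1}\},\qquad&y_m:\ \alpha_mf,\\[2pt]
x_q\ (q<p):\ 100\cdot\mathbf 1\{\beta_q=\beta_{q+1}\},\qquad&x_p:\ 10\cdot\mathbf 1\{\beta_p=\xi\},\\[2pt]
y_1\text{ and }j:\ \mathbf 1\{\gamma=\xi\}.&
\end{array}
\]
Each comparison is with a bit of another player, since $xjy$ is a word. The terms that involve the second stage total at most $11$. The strict inequalities below have fixed margins and involve finitely many words, so they hold for all profiles $e$ near $d$.

\emph{Step 2: the first rounds.} For $w$ ending in $y_q$, let $V_0(w,q):=\{0,1\}$, and let $V_{k+1}(w,q):=V_k(wy_{q+1},q+1)$ if $q<m$. Let $V_{k+1}(w,m)$ contain $1$ if and only if $f$ takes a positive value on $\Lambda(d_w)$, and $0$ if and only if it takes a negative value there. I claim that, for $e$ near $d$ and $|w|+k\le K$,
\begin{equation}\label{eq:bits}
s_i\text{ occurs in }R_k(e_w)\iff\text{each bit }\alpha_q\text{ of }s_i\text{ lies in }V_k(w,q).
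\end{equation}
In particular, the bits $\beta_q$ and all second-stage behavior are unrestricted.

The claim is trivial for $k=0$. Assume it up to $k$ and use Lemma \ref{lem:local}(b). Flipping a bit that lies outside $V_{k+1}(w,q)$ gains about $100$ or more and loses at most $11$, so the condition is necessary.

Conversely, let $s_i$ satisfy the condition. If $i=y_m$, choose a payoff type and a state of nature at which $|f|$ is about $100$ or more and the sign of $f$ favors her bit $\alpha_m$. Let her be certain of opposing first-stage bits that match her own in all her terms worth $100$. This is possible by the induction hypothesis. Let $h$ be the resulting history. Her belief about the second stage is as follows.
\begin{itemize}
\item If $i=j$, she expects $\gamma$ to match her own choice at every history.
\item If $i\ne j$, she expects $\xi$ to take each value with probability at least $1/3$ at $h$. If $i=y_1$, she expects $\xi$ to match her $\gamma$ at $h$ with probability $2/3$. If $i=x_p$, she expects $\xi$ to equal the bit $\beta_p$ of $s_i$ at all other histories.
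\end{itemize}
Flipping any bit with stakes of $100$ is then worse. Flipping only $\beta_p$ loses at least $10/3$ and gains at most $1$. Changing only her second-stage action at $h$ loses at least $1/3$. So $s_i$ is justified at $h^0$. At any second-stage history, either action is justified by a belief that the other player matches it, and such a belief is available at every level up to $k$. This proves \eqref{eq:bits}.

Now $V_m(xjy_1,1)=V_1(xjy,m)=\{0\}$. Under $e_{xj}$, therefore, every history with $\alpha_1=1$ has level below $m$ in all rounds. By \eqref{eq:bits}, both values of $\xi$ are justified at such a history. From round $m+1$ on, these histories have initial probability zero, whatever $j$ does. Lemma \ref{lem:local}(b) gives:
\begin{quote}
$(\ast)$ For $e$ near $d$ and every $t_j\in T(e_{xj})$, the set $F(e_{xj},t_j)$ is closed under changing $\xi$ at histories with $\alpha_1=1$.
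\end{quote}

\emph{Step 3: multiplicity.} Choose types $t_w\in T(d_w)$ for the prefixes $w$ of $v$, backwards. The type $t_v$ has the payoff type in $\theta^*$ and is certain of the state of nature in $\theta^*$. Each earlier type is certain of the next one. Let $t\in T(d)$ contain the first of these types. Below, ``near $t_w$'' refers to consistent types near $t_w$ under profiles near $d$.

Types near $t_v$ choose $\alpha_m=1$ from round 1 on. Types near the preceding type in the chain give probability close to one to such types, so they choose $\alpha_{m-1}=1$ from round 2 on. Continuing in this way, types near the type of $y_1$ in the chain choose $\alpha_1=1$ from round $m$ on.

If $p=0$, every EFR profile of a model near $(d,t)$ has $\alpha_1=1$. By $(\ast)$, both values of $\xi$ occur in EFR outcomes.

If $p\ge1$, fix a bit $a$ and a type near $t_x$. By $(\ast)$, this type has an initial belief under which all opposing types play EFR strategies and $j$ plays $\xi=a$ whenever $\alpha_1=1$. (Assign to each opposing type its first suitable strategy, which is a Borel map.) For any $k\ge m$, complete this belief to a $k$-conjecture and take a best reply. Under this belief and reply, $\alpha_1=1$ with probability close to one, whether or not $x_p=y_1$. Choosing $\beta_p=a$ then gains almost $10$ and loses at most $1$, so the best reply has $\beta_p=a$. This holds for all large $k$, so some EFR strategy has $\beta_p=a$.

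Both values of $\beta_p$ are thus EFR for all types near $t_x$. Suppose that both values of $\beta_{q+1}$ are EFR for all types near $t_{x_1\cdots x_{q+1}}$. A type near $t_{x_1\cdots x_q}$ can then expect either value with probability close to one, and the same argument shows that both values of $\beta_q$ are EFR for her. By induction, in every model near $(d,t)$, player $x_1$ has EFR strategies with different first moves. These lead to different outcomes.
\end{proof}

\end{document}
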